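\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Rigidity of MOT and SEP]{Projective and Conformal Rigidity of Monotone Sets for MOT and SEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huesmann and Stebegg classified the weighted bijections that preserve monotone sets of martingale optimal transport (MOT) for one period on the line. They asked for a counterpart for the optimal Skorokhod embedding problem (SEP) with general path dependent costs. We extend their theorem to every dimension and any number of periods, and we remove the weight from its hypothesis: no relation between the old and the new cost has to be prescribed. The resulting transformations are projective. We also prove the counterpart for SEP in every dimension. There the transformations act on Brownian paths by a conformal map and a time change, and the weight is that of the Kelvin transform.
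\end{abstract}

\maketitle

\section{Introduction}

In martingale optimal transport (MOT) one fixes probabilities $\mu_0,\dots,\mu_n$ on $\R^d$ and a cost function $c$, and looks for the smallest value of
\[\int c(x_0,\dots,x_n)\,dQ\]
over all martingale laws $Q$ with these marginals. Since \cite{BJ}, a main tool for describing optimizers has been the notion of a $c$-monotone set: a set on which no finitely supported measure can be improved by passing to a \emph{competitor}. It is therefore natural to ask which maps respect monotone sets.

A bijection $T:\Omega\to\Omega'$ and a weight $h:\Omega\to(0,\infty)$ act on measures and on costs by
\begin{equation}\label{eq:action}
\tau(\alpha):=T_\#(h\alpha),\qquad c':=(c/h)\circ T^{-1},
\end{equation}
so that $\tau(\alpha)(c')=\alpha(c)$. If $\tau^{-1}$ maps competitors to competitors, then $T$ maps $c$-monotone sets to $c'$-monotone sets. Huesmann and Stebegg \cite[Theorem~1.1]{HS} determined all such pairs for $n=d=1$. They have the form $T(x,y)=(s(x),t(y))$, where $h=h(y)$ is affine and $t$ is fractional linear with denominator $h$.

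Our first result covers all $n,d\ge1$. It also shows that the weight and the rule \eqref{eq:action} need not be assumed, which is new already for $n=d=1$. Let
\[\Omega=Y_0\times\dots\times Y_n,\qquad Y_1\subset\dots\subset Y_n,\]
where the $Y_k\subset\R^d$ are convex with non-empty interior, and let $\Omega'=Y_0'\times\dots\times Y_n'$ be of the same kind. The nesting reflects the convex order of the marginals and is no restriction for $n=1$.

\begin{theorem}\label{thm:MOT}
For a bijection $T:\Omega\to\Omega'$ the following are equivalent.
\begin{enumerate}[(1)]
\item For every polynomial $c'$ on $\Omega'$ there is some function $c:\Omega\to\R$ such that $T$ maps $c$-monotone sets to $c'$-monotone sets.
\item There is a weight $h$ for which $\tau^{-1}$ maps competitors to competitors.
\item There are a bijection $s:Y_0\to Y_0'$ and affine maps $A:\R^d\to\R^d$, $\ell:\R^d\to\R$ with $\ell>0$ on $Y_n$, such that
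\[T(x_0,\dots,x_n)=\big(s(x_0),t(x_1),\dots,t(x_n)\big),\qquad t=A/\ell .\]
\end{enumerate}
In this case the weights in (2) are exactly the positive multiples of $\ell(x_n)$. For every cost $c$, a set $\Xi$ is $c$-monotone if and only if $T(\Xi)$ is $(c/h)\circ T^{-1}$-monotone.
\end{theorem}

No measurability is assumed, and the proof uses (1) only for sets of three points.

\medskip
In continuous time, $\Omega$ is replaced by the space $S_D$ of stopped paths $p=(f,s)$, $f\in C([0,s],D)$, in a domain $D\subset\R^d$, and MOT by the optimal Skorokhod embedding problem (SEP). The results of \cite{HS} apply to costs that depend only on the two ends of the path. A classification for general costs is left open there, and \cite[Section~5]{HS} proposes notions of competitor and monotone set for this purpose. We solve this problem using these notions, localized to paths that stay in compact subsets of $D$. A \emph{transformation} is a Borel pair $(T,h)$ for which $\tau$ is a bijection between the corresponding spaces of measures. It is \emph{monotonicity preserving} if for every cost $\gamma$ it maps $\gamma$-monotone sets to $(\gamma/h)\circ T^{-1}$-monotone sets. Section~\ref{ssec:SEP} gives the details.

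We call a bijection $t:D\to D'$ \emph{conformal} if $d=2$ and $t$ is holomorphic or antiholomorphic, or if $d\neq2$ and
\begin{equation}\label{eq:moebius}
t(y)=a+r\,\frac{R(y-b)}{|y-b|^{\varepsilon}},\qquad a,b\in\R^d,\quad r>0,\quad R\text{ orthogonal},\quad \varepsilon\in\{0,2\}.
\end{equation}
The Jacobian matrix $J$ of $t$ then satisfies $JJ^\top=\lambda^2I$ for a function $\lambda>0$. The map $t$ acts on stopped paths by
\begin{equation}\label{eq:clock}
t_*(f,s):=\big(t\circ f\circ\chi^{-1},\chi(s)\big),\qquad \chi(u):=\int_0^u\lambda(f(v))^2\,dv .
\end{equation}
Write $e(p)$ for the endpoint of $p$, $\oplus$ for concatenation, and $B^u$ for the path of $B$ up to time $u$.

\begin{theorem}\label{thm:SEP}
Let $D,D'\subset\R^d$ be domains and let $(T,h)$ be a transformation from $S_D$ to $S_{D'}$. If $d\ne2$, then $(T,h)$ is monotonicity preserving if and only if there are a conformal map $t:D\to D'$ and a constant $\kappa>0$ such that for every $p\in S_D$
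\begin{enumerate}[(1)]
\item $e(Tp)=t(e(p))$ and $h(p)=\kappa\,\lambda(e(p))^{(d-2)/2}$;
\item for a Brownian motion $B$ started in $e(p)$, almost surely
\begin{equation}\label{eq:induced}
T(p\oplus B^u)=Tp\oplus t_*B^u\quad\text{for all $u$ before $B$ leaves $D$.}
\end{equation}
\end{enumerate}
If $d=2$, the same conditions characterize the transformations that are monotonicity preserving together with their inverse. If $T$ is continuous, the conditions imply $T=t_*$.
\end{theorem}

We do not assume that $T$ is adapted, that it comes from a map of the state space, or that it preserves the law of Brownian motion. For $d=1$, the maps $f\mapsto af+b$ and $f\mapsto1/f$ are mentioned in \cite{HS} as the natural candidates. By Theorem~\ref{thm:SEP} they have to be run on the clock \eqref{eq:clock}, and then they generate all continuous examples. For Borel maps the almost sure form of (2) cannot be improved to $T=t_*$, and the exception for $d=2$ is necessary; see Section~\ref{ssec:examples}.

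\subsection{Related literature}
The closest earlier work is \cite{HS}. From it we take the action \eqref{eq:action}, the elementary competitors used below, and the idea of testing with functions that cannot distinguish competitors. Monotonicity under general linear constraints is treated in \cite{BG,Za}; see \cite{NST} for several periods and \cite{DM} for higher dimensions. For SEP, the monotonicity principle is due to \cite{BCH}. A necessary and sufficient support condition was obtained in \cite{BNS} under an integrability assumption.

The transformations that appear in our theorems are classical, and our contribution is that there are no others. Change of numeraire was brought to MOT in \cite{CLM} and to weak and continuous time transport in \cite{BPR}. Fractional linear maps also arise as the state space maps preserving absence of arbitrage \cite{DFG}. For $d\ge2$ they are the injective maps preserving segments \cite{Sh,AFM}, a result that we use. Conformal invariance of planar Brownian motion goes back to L\'evy; for inversions see \cite{Yo}. State space maps that preserve Brownian paths are characterized in \cite{BCD,CO}, and the It\^o computation at the end of the proof of Proposition~\ref{prop:rigid} is of the kind used there.

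\subsection{Outline}
Section~\ref{sec:prel} fixes the definitions. Theorem~\ref{thm:MOT} is proved in Section~\ref{sec:MOT}, with one elementary lemma postponed to the appendix. Theorem~\ref{thm:SEP} is proved in Section~\ref{sec:SEP}. Section~\ref{sec:open} records a remaining question.

\section{Preliminaries}\label{sec:prel}

\subsection{Martingale Optimal Transport}
Let $K(\Omega)$ be the space of finitely supported signed measures $\xi$ on $\Omega$ such that, for all real functions $g$ and $G$,
\[\xi\big(g(x_k)\big)=0\ \ (0\le k\le n),\qquad \xi\big(G(x_0,\dots,x_{k-1})(x_k-x_{k-1})\big)=0\ \ (1\le k\le n).\]
Telescoping gives, for $\xi\in K(\Omega)$ and affine $L$,
\begin{equation}\label{eq:tower}
\xi\big(G(x_0,\dots,x_k)L(x_j)\big)=\xi\big(G(x_0,\dots,x_k)L(x_k)\big),\qquad k\le j\le n.
\end{equation}

\begin{definition}
Two finitely supported positive measures $\alpha,\beta$ on $\Omega$ are \emph{competitors} if $\alpha-\beta\in K(\Omega)$. A set $\Xi$ is \emph{$c$-monotone} if $\alpha(c)\le\beta(c)$ whenever $\alpha,\beta$ are competitors and $\alpha$ is concentrated on $\Xi$.
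\end{definition}

Thus $\Xi$ fails to be $c$-monotone exactly if some $\xi\in K(\Omega)$ with $\xi^+$ concentrated on $\Xi$ has $\xi(c)>0$. For $n=d=1$ these are the monotone sets of \cite{BJ,HS}, and the hypothesis of \cite[Theorem~1.1]{HS} implies condition (2) of Theorem~\ref{thm:MOT}.

\subsection{The optimal Skorokhod embedding problem}\label{ssec:SEP}
We give $S_D$ its usual Polish topology, in which the lengths converge and the constantly extended paths converge uniformly. We write $|p|$ for the length $s$ of $p=(f,s)$, and $p\preceq q$ if $q$ extends $p$. A subset of $S_D$ is \emph{confined} if all its paths stay in one compact subset of $D$. Let $\cE(S_D)$ be the set of finite measures concentrated on a confined set.

Given $p$, let $B$ be a Brownian motion started in $e(p)$, with its augmented filtration. Let $\zeta_O$ be its exit time from an open set $O$, and put
\[p_u:=p\oplus B^u,\qquad u<\zeta:=\zeta_D .\]
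If $e(q)=e(p)$, then $q_u$ is formed with the same $B$. A stopping time $\sigma$ is \emph{confined} if $\sigma\le\zeta_O$ for some open $O$ with compact closure in $D$. A \emph{martingale on $S_D$} is a Borel function $H$, bounded on confined sets, with $\E[H(p_\sigma)]=H(p)$ for all $p$ and all confined $\sigma$.

\begin{definition}\label{def:SEP}
Measures $\alpha,\beta\in\cE(S_D)$ are \emph{competitors} if $e_\#\alpha=e_\#\beta$ and $\alpha(H)=\beta(H)$ for all continuous martingales $H$. For Borel $\gamma:S_D\to\R$, a Borel set $\Gamma$ is \emph{$\gamma$-monotone} if $\alpha(\gamma)\le\beta(\gamma)$ whenever $\alpha,\beta$ are competitors that integrate $\gamma$ and $\alpha$ is concentrated on $\Gamma$.
\end{definition}

Competitors have the same initial law, because bounded continuous functions of $f(0)$ are martingales. The basic examples are the \emph{stop-go competitors} \cite{BCH,HS}
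\begin{equation}\label{eq:stopgo}
\delta_q+\operatorname{Law}(p_\sigma)\quad\text{and}\quad\delta_p+\operatorname{Law}(q_\sigma),\qquad e(p)=e(q),\quad\sigma\text{ confined}.
\end{equation}
The strongly monotone sets of \cite[Section~5]{HS} are tested only with measures that have finitely many starting points. Remark~\ref{rem:finite} covers this variant.

\begin{definition}
A \emph{transformation} consists of a Borel bijection $T:S_D\to S_{D'}$ and a Borel function $h:S_D\to(0,\infty)$ such that $T$ and $T^{-1}$ map confined sets to confined sets, and $h$ and $1/h$ are bounded on confined sets. Its \emph{inverse} is $(T^{-1},(1/h)\circ T^{-1})$.
\end{definition}

Testing with countable sums of point masses shows that these conditions say precisely that $\tau$ is a bijection from $\cE(S_D)$ to $\cE(S_{D'})$. As before, $(T,h)$ is monotonicity preserving if $\tau^{-1}$ maps competitors to competitors.

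Following \cite{HS}, we call a Borel function $F$ \emph{competitorblind} if it is bounded on confined sets and $\alpha(F)=\beta(F)$ for all competitors.

\begin{lemma}\label{lem:blind}
\begin{enumerate}[(i)]
\item Every martingale $H$ on $S_D$ is competitorblind.
\item Let $X_u=H(p_u)$ for a martingale $H$, or let $X_u=F(p_u)-F(q_u)$ with $F$ competitorblind and $e(p)=e(q)$. Then $X$ is almost surely continuous on $[0,\zeta)$, and $X$ stopped at a confined time is a bounded martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\W_p$ be the law on $C([0,\infty),\R^d)$ of $p$ followed by an unstopped Brownian motion. For bounded continuous $\Phi$, the function $p\mapsto\W_p(\Phi)$ is continuous, and it is a martingale by the strong Markov property. Hence competitors satisfy $\int\W_p\,\alpha(dp)=\int\W_p\,\beta(dp)$. Choose an open $O$ with compact closure in $D$ that contains $(\alpha+\beta)$-almost every path. Let $\pi(\omega)$ be the path $\omega$ stopped on leaving $O$. Then $H(p)=\W_p(H\circ\pi)$ for $p\in S_O$, so $\alpha(H)=\beta(H)$.

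(ii) Fix an open $O\ni e(p)$ with compact closure in $D$. The process $X_{\cdot\wedge\zeta_O}$ is bounded. It is optional, being a Borel function of a continuous adapted process. By definition, or by \eqref{eq:stopgo}, $\E[X_\sigma]=X_0$ for all stopping times $\sigma\le\zeta_O$. Applying this to $\sigma1_E+\zeta_O1_{E^c}$ with $E\in\mathcal F_\sigma$ gives $X_\sigma=\E[X_{\zeta_O}|\mathcal F_\sigma]$. Martingales of the Brownian filtration have continuous versions. By the optional section theorem, $X_{\cdot\wedge\zeta_O}$ is indistinguishable from such a version.
\end{proof}

\section{Monotone Transformations of MOT}\label{sec:MOT}

The proof of Theorem~\ref{thm:MOT} has three parts. We first identify the smallest sets that can fail to be monotone. We then show that a bijection preserving these sets acts coordinatewise. Finally we recover the projective structure.

\subsection{The Smallest Non-Monotone Sets}
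Write $\Omega=\Omega_-\times Y_n$ with $\Omega_-=Y_0\times\dots\times Y_{n-1}$. The point $(\eta,y)$ lies in \emph{row} $\eta$ and \emph{over} $y$. Let $e(\eta)$ be the last coordinate of $\eta$. For $n\ge2$ each row contains exactly one \emph{diagonal} point $\iota(\eta):=(\eta,e(\eta))$. For $n=1$ no point is called diagonal.

A \emph{triple} is a set $\Delta=\{y_1,y_2,y_3\}$ with $y_1\ne y_3$ and $y_2=(1-\theta)y_1+\theta y_3$ for some $\theta\in(0,1)$. Up to scalars, the only signed measure on $\Delta$ that annihilates affine functions is
\[\rho_\Delta:=(1-\theta)\delta_{y_1}+\theta\delta_{y_3}-\delta_{y_2}.\]
For a triple $\Delta\subset Y_n$ and rows $\eta_1\ne\eta_2$ put
\[V:=\{(\eta_1,y_1),(\eta_1,y_3),(\eta_2,y_2)\},\qquad \xi_V:=(\delta_{\eta_1}-\delta_{\eta_2})\otimes\rho_\Delta .\]
We call $V$ a \emph{final fork}. Its first two points form its \emph{base} and the third is its \emph{apex}. The \emph{forks} of $\Omega$ are the final forks and, if $n\geq 2$, the sets $\iota(V)$ with $V$ a fork of $\Omega_-$. For the latter put $\xi_{\iota(V)}:=\iota_\#\xi_V$. In all cases $\xi_V\in K(\Omega)$ and $V$ is the support of $\xi_V^+$. A final fork meets exactly two rows. Any other fork consists of diagonal points and meets three rows.

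\begin{lemma}\label{lem:fork}
If $0\ne\xi\in K(\Omega)$ and $\xi^+$ has at most three atoms, then $\xi$ is a positive multiple of $\xi_V$ for a fork $V$. Hence a set $V$ of three points fails to be $c$-monotone if and only if it is a fork with $\xi_V(c)>0$.
\end{lemma}

\begin{proof}
Let $\xi_\eta$ be the restriction of $\xi$ to row $\eta$, seen as a measure on $Y_n$, and let $m(\eta)$ be its total mass. Then $m=0$ if $n=1$, and $m\in K(\Omega_-)$ otherwise. The measures $\rho_\eta:=\xi_\eta-m(\eta)\delta_{e(\eta)}$ annihilate affine functions and sum to zero. If $\rho_\eta\neq0$, then $\rho_\eta^+\ne0$. If $\rho_\eta^+$ has exactly one atom, then $\rho_\eta(|\cdot|^2)<0$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:jensen}
\text{either all $\rho_\eta$ vanish, or some $\rho_\eta^+$ has at least two atoms.}
\end{equation}

Suppose $m=0$. By \eqref{eq:jensen} one row carries at least two positive atoms. At least one further row is non-zero, and each non-zero row carries a positive atom. So there are exactly two non-zero rows, $\rho$ and $-\rho$, and $\rho$ has two positive atoms and one negative atom. Then $\rho$ is a positive multiple of some $\rho_\Delta$, as required.

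Suppose $m\ne0$. Since $m^+$ has at most three atoms, induction on $n$ shows that $m$ is a positive multiple of $\xi_V$ for a fork $V$ of $\Omega_-$. Thus $\xi_\eta^+$ has exactly one atom for $\eta\in V$ and vanishes for all other $\eta$. In the first case $\rho_\eta\le\xi_\eta$. In the second case $\rho_\eta$ can be positive only at $e(\eta)$. By \eqref{eq:jensen} all $\rho_\eta$ vanish, that is, $\xi=\iota_\#m$.
\end{proof}

\subsection{Fork-Preserving Transformations}

\begin{proposition}\label{prop:product}
Let $U:\Omega'\to\Omega$ be a bijection that maps forks to forks. Then
\[U(x_0,\dots,x_n)=\big(\tilde s(x_0),\tilde t(x_1),\dots,\tilde t(x_n)\big)\]
with bijections $\tilde s:Y_0'\to Y_0$ and $\tilde t:Y_n'\to Y_n$. Both $\tilde t$ and $\tilde t^{-1}$ preserve the relation of lying strictly between two points.
\end{proposition}

\begin{proof}
We write $]y,z[$ for the open segment between distinct points $y$ and $z$.

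\emph{Step 1. If $Ua$ is not diagonal, then $U$ maps the row of $a$ into the row of $Ua$.}
Let $b\ne a$ lie in the row of $a$. Let $L$ be the set of all $z$ for which $\{a,b,z\}$ is a fork. It consists of the points of all other rows that lie over a certain open segment, so it contains a fork $W$. For $z\in L$ the fork $\{Ua,Ub,Uz\}$ is final, because $Ua$ is not diagonal.

Suppose $Ua=(\eta_1,y_1)$ and $Ub=(\eta_2,y_2)$ with $\eta_1\ne\eta_2$. Then $y_1\ne y_2$, and in each of these forks $Ua$ or $Ub$ is the apex. Hence
\[U(L)\subset\big(\{\eta_1\}\times\{y_2+r(y_2-y_1):r>0\}\big)\cup\big(\{\eta_2\}\times\{y_1+r(y_1-y_2):r>0\}\big).\]
The fork $U(W)$ lies in two rows, so it is final. Its base lies over one of the two rays and its apex over the other. This is impossible, as the rays are convex and disjoint.

\emph{Step 2. Every row is mapped into a row.}
For $n=1$ this is Step~1. Let $n\ge2$. By surjectivity and Step~1, some row $\eta_1$ of $\Omega'$ is mapped into a row $\eta$ of $\Omega$. By Step~1 it suffices to exclude that another row $\eta_2$ is mapped into the diagonal. If it were, choose a final fork with base in row $\eta_2$ and apex in row $\eta_1$ that avoids the point $U^{-1}\iota(\eta)$. Its image consists of two diagonal points outside row $\eta$ and a non-diagonal point in row $\eta$. This set meets three rows and is not contained in the diagonal, so it is not a fork.

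\emph{Step 3. Product form.}
Write $U(\eta,y)=(U_-\eta,\tilde t_\eta(y))$. The image of a final fork has two points in one row. So it is final, and the base is mapped to the base. It follows that $U_-$ is injective, and hence that $U_-$ and all $\tilde t_\eta$ are bijections. It also follows that
\begin{equation}\label{eq:between}
y_2\in\,]y_1,y_3[\ \text{ and }\ \eta_1\ne\eta_2\quad\Longrightarrow\quad\tilde t_{\eta_2}(y_2)\in\,]\tilde t_{\eta_1}(y_1),\tilde t_{\eta_1}(y_3)[\,.
\end{equation}
Suppose that $\tilde t_{\eta_1}(y_1)=\tilde t_{\eta_2}(y_2)=:v$ with $y_1\ne y_2$. Choose a third row $\eta_3$, and points such that $y_1,z_1,z,z_2,y_2$ are distinct and lie on a segment in this order. Put $v_i:=\tilde t_{\eta_3}(z_i)$. By \eqref{eq:between},
\[\tilde t_{\eta_i}(z)\in\,]v_1,v_2[\qquad\text{and}\qquad v_i\in\,]v,\tilde t_{\eta_i}(z)[\,,\qquad i=1,2 .\]
So $v$ lies on the line through $v_1$ and $v_2$, beyond $v_1$ and also beyond $v_2$. This contradiction shows that all $\tilde t_\eta$ have the same inverse. Thus $\tilde t_\eta=\tilde t$ does not depend on $\eta$, and $\tilde t$ preserves strict betweenness.

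\emph{Step 4. Induction on $n$.}
For $n=1$ put $\tilde s=U_-$. For $n\ge2$, a non-final fork is mapped to a fork that meets three rows, hence to a non-final fork. Every diagonal point belongs to a non-final fork. Therefore $U\circ\iota=\iota\circ U_-$. This shows that $e(U_-\eta)=\tilde t(e(\eta))$ and that $U_-$ maps forks to forks. The induction hypothesis, applied to $U_-$, gives the asserted form of $U$.

\emph{Step 5. The inverse of $\tilde t$.}
Let $E\subset\R^d$ be an affine subspace. If $\tilde t^{-1}(E)$ contains two distinct points, it contains all points of $Y_n'$ on the line through them. So if it contains an affine basis, it contains the simplex spanned by that basis, and then all of $Y_n'$. In that case $E\supseteq Y_n$ and $E=\R^d$. Thus $\tilde t$ maps affine bases to affine bases. Three non-collinear points of $Y_n'$ extend to an affine basis in $Y'_n$, so their images are not collinear. Hence $\tilde t^{-1}$ maps triples to triples. It respects middle points because $\tilde t$ does.
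\end{proof}

\subsection{Recovering the Projective Structure}
For $d\ge2$ we use the following local form of the fundamental theorem of projective geometry.

\begin{theorem}[\cite{Sh}; {\cite[Section~2]{AFM}}]\label{thm:FT}
Let $d\ge2$ and let $Y\subset\R^d$ be convex with non-empty interior. An injective map $t:Y\to\R^d$ that maps every closed segment onto a closed segment has the form $t=A/\ell$, with $A$ and $\ell$ affine and $\ell>0$ on $Y$.
\end{theorem}

On the line every homeomorphism preserves segments. There we use the next lemma instead, which is proved in the appendix.

\begin{lemma}\label{lem:line}
Let $t:Y\to Y'$ be a homeomorphism of non-degenerate intervals. Assume that $\rho_{t(\Delta_1)},\dots,\rho_{t(\Delta_4)}$ are linearly dependent whenever $\rho_{\Delta_1},\dots,\rho_{\Delta_4}$ are. Then $t=A/\ell$, with $A$ and $\ell$ affine and $\ell>0$ on $Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:MOT}]
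(1)$\Rightarrow$(3). Put $U=T^{-1}$, and let $c$ correspond to $c'$ as in (1). If a set is not $c'$-monotone, its image under $U$ is not $c$-monotone. So by Lemma~\ref{lem:fork}, for every fork $V$ of $\Omega'$,
\begin{equation}\label{eq:signs}
\xi_V(c')>0\quad\Longrightarrow\quad U(V)\text{ is a fork and }\xi_{U(V)}(c)>0 .
\end{equation}
Every fork satisfies $\xi_V(c')>0$ for some polynomial $c'$. Hence Proposition~\ref{prop:product} applies. It shows that $T$ acts coordinatewise by $s=\tilde s^{-1}$ and $t=\tilde t^{-1}$, and that $t$ maps segments onto segments. For $d\ge2$, Theorem~\ref{thm:FT} gives (3).

For $d=1$ the map $t$ is a homeomorphism, and we verify the hypothesis of Lemma~\ref{lem:line}. Suppose that $\sum_i b_i\rho_{\Delta_i}=0$ with $(b_i)\neq0$, while the $\rho_{t(\Delta_i)}$ are independent. Fix rows $\eta_1\ne\eta_2$ of $\Omega'$. By interpolation there is a polynomial $c'$ with
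\[\rho_{t(\Delta_i)}\big(c'(\eta_1,\cdot)-c'(\eta_2,\cdot)\big)=b_i,\qquad i=1,\dots,4 .\]
Take the corresponding $c$ and put $\psi=c(U_-\eta_1,\cdot)-c(U_-\eta_2,\cdot)$. Apply \eqref{eq:signs} to the fork over $t(\Delta_i)$ in these two rows, with base in $\eta_1$ if $b_i>0$ and in $\eta_2$ if $b_i<0$. We obtain $b_i\rho_{\Delta_i}(\psi)>0$ whenever $b_i\ne0$. Summing over $i$ gives a contradiction.

(3)$\Rightarrow$(2). Let $h=\ell(x_n)$, $t_0=s$, and $t_k=t$ for $k\ge1$. Let $\xi\in K(\Omega)$. By \eqref{eq:tower},
\[\xi\big(g(t_k(x_k))\,h\big)=\xi\big(g(t_k(x_k))\,\ell(x_k)\big)=0,\]
and for $G=G(x_0,\dots,x_{k-1})$,
\[\xi\big(G\,(t(x_k)-t_{k-1}(x_{k-1}))\,h\big)=\xi\big(G\,(A-\ell\, t_{k-1})(x_{k-1})\big).\]
The last integrand vanishes for $k\ge2$ and depends only on $x_0$ for $k=1$. Hence $\tau K(\Omega)\subset K(\Omega')$. The linear map $M$ of $\R^{d+1}$ with $M(1,y)=(\ell(y),A(y))$ is invertible, because $t(Y_n)=Y_n'$ has interior points. Since $M^{-1}(1,t(y))=(1,y)/\ell(y)$, the inverse of $(T,h)$ is of the same form. So $\tau K(\Omega)=K(\Omega')$. This proves (2), and also the last assertion of the theorem for this weight.

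(2)$\Rightarrow$(1). Take $c=h\cdot(c'\circ T)$.

It remains to identify the weights in (2). Let $h$ be such a weight and let $V$ be a final fork of $\Omega$. By Lemma~\ref{lem:fork}, $\tau^{-1}\xi_{T(V)}$ is a multiple of $\xi_V$. The same holds for the weight $\ell(x_n)$. So $h/\ell(x_n)$ is constant on the support $\{\eta_1,\eta_2\}\times\Delta$ of $\xi_V$. Any two points of $\Omega$ lie in a set of this form.
\end{proof}

\subsection{Transformations of Martingales}
The characterization of change of numeraire in \cite[Theorem~1.2]{HS} extends as well.

\begin{corollary}
Let $T$ be as in Theorem~\ref{thm:MOT} and $h=\ell(x_n)$. Suppose that the $Y_k$ are Borel and $Y_0\subset Y_1$. Then $\tau$ maps finitely supported martingale measures to martingale measures if and only if $s=t$ on $Y_0$. In this case $\tau$ maps the martingale measures with marginals $\mu_k$ onto those with marginals $t_\#(\ell\mu_k)$, and the optimizers for a Borel cost $c$ onto those for $c'$.
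\end{corollary}

\begin{proof}
For $y\in Y_0$, the point mass at $(y,\dots,y)$ is a martingale measure. Its image is one only if $s(y)=t(y)$. Conversely, let $s=t$ on $Y_0$ and let $Q$ be any martingale measure on $\Omega$. Then $\ell(x_k)$ and $\ell(x_k)t(x_k)=A(x_k)$ are $Q$-martingales. By Bayes' rule, $t(x_k)$ is a martingale under $\ell(x_n)Q$, with marginals $t_\#(\ell\mu_k)$. The same applies to the inverse, and $\tau(Q)(c')=Q(c)$.
\end{proof}

\section{Monotone Transformations of SEP}\label{sec:SEP}

\subsection{Pushing Monotonicity Along Conformal Maps}
We consider smooth maps $t:D\to D'$, with Jacobian matrix $J$, and smooth functions $w:D\to(0,\infty)$ such that
\begin{equation}\label{eq:harm}
w\text{ and }wt\text{ are harmonic},\qquad JJ^\top=\lambda^2I\ \text{ for some function }\lambda\ge0 .
\end{equation}
If $\lambda>0$, then $t_*$ is defined by \eqref{eq:clock}, even if $t$ is not injective.

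For conformal $t$, the solutions $w$ of \eqref{eq:harm} are exactly the positive multiples of $\lambda^{(d-2)/2}$. Indeed, if $d=2$, or if $\varepsilon=0$ in \eqref{eq:moebius}, this function is constant and $t$ is harmonic. Otherwise it is a multiple of $|y-b|^{2-d}$, and both $|y-b|^{2-d}$ and $(y-b)|y-b|^{-d}$ are harmonic. Moreover, \eqref{eq:harm} implies $2J\nabla\log w=-\Delta t$, which determines $w$ up to a factor.

\begin{lemma}\label{lem:push}
Let $t,w$ satisfy \eqref{eq:harm} with $\lambda>0$. Let $(T,h)$ be a transformation with $e\circ T=t\circ e$ and $h=w\circ e$ that satisfies \eqref{eq:induced} for every $p$. Then $\tau$ maps competitors to competitors. If $t$ is conformal, the inverse of $(T,h)$ satisfies the same hypotheses with $t^{-1}$ in place of $t$.
\end{lemma}

\begin{proof}
We have $e_\#\tau(\alpha)=t_\#(w\,e_\#\alpha)$. By Lemma~\ref{lem:blind}(i) it therefore suffices to show that $h\cdot(H\circ T)$ is a martingale on $S_D$ for each martingale $H$ on $S_{D'}$.

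Fix $p$ and a confined $\sigma$, and let $d\Q=(w(B_\sigma)/w(B_0))\,d\P$. By \eqref{eq:harm} and Bayes' rule, $t(B_{u\wedge\sigma})$ is a $\Q$-martingale with covariation matrix $\int_0^{u\wedge\sigma}\lambda(B_v)^2\,dv\cdot I$. We change time and apply L\'evy's characterization \cite[Chapters IV, V]{RY}. On an enlarged filtered space this gives a Brownian motion $Z$ started in $t(B_0)$ and a stopping time $\sigma'$ with $t_*B^\sigma=Z^{\sigma'}$.

Up to time $\sigma'$, the process $Z$ stays in an open set $O'$ with compact closure in $D'$. By Lemma~\ref{lem:blind}(ii), the process $H(Tp\oplus Z^v)$, stopped when $Z$ leaves $O'$, is a bounded continuous martingale in the filtration of $Z$. It is a stochastic integral with respect to $Z$, so it remains a martingale in the larger filtration. Optional stopping and \eqref{eq:induced} give $\E_\Q[H(Tp_\sigma)]=H(Tp)$. This is the required identity $\E[h(p_\sigma)H(Tp_\sigma)]=h(p)H(Tp)$.

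Now let $t$ be conformal. Then $(t_*)^{-1}=(t^{-1})_*$, and for $\sigma=\zeta_O$ the time $\sigma'$ is the exit time of $Z$ from $t(O)$. As $\Q$ and $\P$ are equivalent, \eqref{eq:induced} shows that almost surely
\[T^{-1}(Tp\oplus Z^v)=p\oplus(t^{-1})_*Z^v\qquad\text{for all }v\le\sigma'.\]
Letting $O$ increase to $D$ gives \eqref{eq:induced} for $T^{-1}$. The inverse weight has the required form because $t^{-1}$ has the conformal factor $(1/\lambda)\circ t^{-1}$.
\end{proof}

\begin{remark}
The change of measure above works in any filtration for which $B$ is a Brownian motion. So for $T=t_*$ with $t$ conformal, $\tau$ maps the laws of confined embeddings of $\nu$ from $\mu$ onto those of $t_\#(w\nu)$ from $t_\#(w\mu)$, where $w$ is normalized by $\mu(w)=1$. Within these classes it maps optimizers for $\gamma$ to optimizers for $(\gamma/h)\circ T^{-1}$.
\end{remark}

\subsection{Recovering the Conformal Structure}
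The converse rests on the following observation. For $g\in S_{D'}$ let $C_g:=\{g'\in S_{D'}:g\preceq g'\}$. The Brownian continuation of a path in $C_g$ stays in $C_g$. The continuation of a path outside $C_g$ almost surely never enters $C_g$, since it would have to follow a prescribed curve for a positive time. Consequently,
\begin{equation}\label{eq:cone}
1_{C_g}H\ \text{ is a martingale on $S_{D'}$ whenever $H$ is.}
\end{equation}
These discontinuous martingales allow us to separate the two halves of a stop-go competitor.

\begin{proposition}\label{prop:rigid}
Let $(T,h)$ be a transformation whose inverse is monotonicity preserving. Then $e\circ T=t\circ e$ and $h=w\circ e$, where $t:D\to D'$ is real analytic and onto, and $t,w$ satisfy \eqref{eq:harm}. If $\lambda>0$, then \eqref{eq:induced} holds for every $p$.
\end{proposition}

\begin{proof}
Let $F$ be competitorblind on $S_{D'}$. Then $S_{D'}$ is monotone for $F$ and for $-F$. So $S_D$ is monotone for $\pm h\cdot(F\circ T)$, which means that $h\cdot(F\circ T)$ is competitorblind. Whenever $e(p)=e(q)$, Lemma~\ref{lem:blind}(ii) therefore applies to
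\[X^F_u:=h(p_u)F(Tp_u)-h(q_u)F(Tq_u).\]

\emph{Step 1. For every $p$, almost surely $Tp\preceq Tp_u$ for all $u<\zeta$. Moreover, $h\cdot(H\circ T)$ is a martingale on $S_D$ for every martingale $H$ on $S_{D'}$.}

Choose $q\ne p$ with $e(q)=e(p)$. Put $C:=C_{Tp}\setminus C_{Tq}$ if $Tp\preceq Tq$, and $C:=C_{Tp}$ otherwise. Since $T$ is injective,
\[Tp\in C\subset C_{Tp},\qquad Tq\notin C .\]
By \eqref{eq:cone}, the functions $1_C$, $1_{C^c}$ and $1_CH$ are martingales, hence competitorblind. So $M:=X^{1_C}$ and $N:=-X^{1_{C^c}}$ are continuous, with $M_0=h(p)>0$ and $N_0=h(q)>0$.

If $M_u>0$ and $N_u>0$, then $Tp_u\in C$ and $Tq_u\notin C$, and thus $M_u=h(p_u)$ and $N_u=h(q_u)$. Along each path, $h(p_u)$ and $h(q_u)$ are bounded away from zero on compact subintervals of $[0,\zeta)$, because $1/h$ is bounded on confined sets. Hence the continuous process $M\wedge N$ has no first zero before $\zeta$. It follows that almost surely $Tp_u\in C$ and $Tq_u\notin C$ for all $u<\zeta$. This proves the first claim. It also gives $X_u^{1_CH}=h(p_u)H(Tp_u)$, which proves the second.

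\emph{Step 2. Both $h(p)$ and $e(Tp)$ depend only on $e(p)$.}

Suppose that $e(p)=e(q)$ but $(h(p),e(Tp))\ne(h(q),e(Tq))$. We may assume $h(p)\ge h(q)$. The indicator $F$ of $\{g:e(g)=e(Tp)\}$ is competitorblind, and $X_0^F>0$. By continuity there is a confined stopping time $\sigma>0$ with $X^F_\sigma>0$. Therefore $e(Tp_\sigma)=e(Tp)$ almost surely. On the other hand, $|Tp_\sigma|>|Tp|$ by Step~1 and injectivity. Consider the martingales
\[H_\theta(g):=\exp\big(\theta\cdot e(g)-\tfrac12|\theta|^2|g|\big),\qquad\theta\in\R^d .\]
For $\theta\neq0$ we have $H_\theta(Tp_\sigma)<H_\theta(Tp)$. Step~1, applied to $H_\theta$ and to the constant $1$, yields the contradiction
\[h(p)H_\theta(Tp)=\E[h(p_\sigma)H_\theta(Tp_\sigma)]<\E[h(p_\sigma)]\,H_\theta(Tp)=h(p)H_\theta(Tp).\]

So $h=w\circ e$ and $e\circ T=t\circ e$. Evaluating on paths of length zero shows that $w$ and $t$ are Borel and locally bounded. Now apply Step~1 to the constant $1$ and to the coordinates of $e$, at exit times of balls. It shows that $w$ and $wt$ have the mean value property, so they are harmonic. In particular $t$ is real analytic. It is onto because $T$ is.

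\emph{Step 3. The clock.}

Fix $p$ and put $a_u:=|Tp_u|$. By Step~1 and Lemma~\ref{lem:blind}(ii),
\[L_u:=w(B_u)\exp\big(\theta\cdot t(B_u)-\tfrac12|\theta|^2a_u\big)\]
is a continuous local martingale on $[0,\zeta)$. In particular $a$ is continuous. By Step~1 and the Markov property, almost surely
\begin{equation}\label{eq:order}
Tp_v\preceq Tp_u\qquad\text{whenever $v\le u<\zeta$ and $v$ is rational.}
\end{equation}
So $a$ is non-decreasing. As $w$ and $wt$ are harmonic, $\Delta(we^{\theta\cdot t})=we^{\theta\cdot t}|J^\top\theta|^2$. The finite variation part of $L$ vanishes, so It\^o's formula gives
\[|\theta|^2(a_u-a_0)=\int_0^u|J(B_v)^\top\theta|^2\,dv .\]
Differentiating at $u=0$ shows that $|J(e(p))^\top\theta|/|\theta|$ does not depend on $\theta\ne0$. Since $p$ is arbitrary, $JJ^\top=\lambda^2I$ on $D$, and
\[a_u=|Tp|+\int_0^u\lambda(B_v)^2\,dv .\]
By \eqref{eq:order}, the path $Tp_u$ extends $Tp$ and takes the value $t(B_v)$ at time $a_v$ for all rational $v\le u$. By continuity it does so for all $v\le u$. Its length is $a_u$. If $\lambda>0$, this is \eqref{eq:induced}.
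\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SEP}]
By Lemma~\ref{lem:push}, conditions (1) and (2) hold for a transformation if and only if they hold for its inverse, and they imply that both are monotonicity preserving.

For the converse we may therefore exchange $(T,h)$ with its inverse and take $t,w$ from Proposition~\ref{prop:rigid}. It suffices to show that $t$ is conformal, since then $\lambda>0$ and $w$ is a multiple of $\lambda^{(d-2)/2}$. Note that $t$ is onto, hence not constant.

If $d=1$, then $w$ and $wt$ are affine, so $t$ has the form \eqref{eq:moebius}.

Let $d\ge3$. By Liouville's theorem, a smooth map on a ball with $JJ^\top=\lambda^2I$ and $\lambda>0$ has the form \eqref{eq:moebius}. This applies to $t$ on some ball. The identity $|y-b|^\varepsilon(t(y)-a)=rR(y-b)$ extends to $D$ by analyticity. If $\varepsilon=2$, then $b\notin D$ because $t$ is continuous.

If $d=2$, the proposition applies also to the inverse. It gives a smooth map $\tilde t$ with $e\circ T^{-1}=\tilde t\circ e$, and then $\tilde t=t^{-1}$. A diffeomorphism of planar domains with $JJ^\top=\lambda^2I$ is holomorphic or antiholomorphic.

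Finally let $T$ be continuous and satisfy (1) and (2). Write $\bar y$ for the path of length zero at $y$. Every $p\in S_D$ starting in $y$ lies in the support of the law of $B^{|p|}$, where $B_0=y$. Since $T$ and $t_*$ are continuous, \eqref{eq:induced} gives $Tp=T\bar y\oplus t_*p$ for all such $p$. In particular, if $Tp$ has length zero, then so has $p$. By (1), the preimage of the path of length zero at $t(y)$ is therefore $\bar y$. So $T\bar y$ has length zero for every $y$, and $T=t_*$.
\end{proof}

\begin{remark}\label{rem:finite}
The proof of Proposition~\ref{prop:rigid} uses the monotonicity of $S_D$ only for the competitors \eqref{eq:stopgo}, which have at most two starting points. So the necessity part of Theorem~\ref{thm:SEP} remains true if Definition~\ref{def:SEP} is restricted to measures $\alpha$ with finitely many starting points, as in \cite{HS}. Since $t_*$ respects this restriction, the classification of continuous transformations is unchanged.
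\end{remark}

\subsection{Discontinuous Transformations}\label{ssec:examples}
The \emph{initial rest} of a path is the length of the longest initial interval on which it is constant. Almost surely, Brownian continuation does not change it.

\begin{example}
Let $j$ be a Borel bijection of $[0,\infty)$, and let $T$ replace the initial rest $r$ of a path by $j(r)$. Then $(T,1)$ satisfies (1) and (2) of Theorem~\ref{thm:SEP} with $t=\mathrm{id}$, but $T\ne t_*$ unless $j=\mathrm{id}$. This freedom corresponds to the arbitrary bijection $s$ in Theorem~\ref{thm:MOT}.
\end{example}

\begin{example}
Let $D=D'=\mathbb C\setminus\{0\}$ and $t(z)=z^2$. Split $D$ into Borel sets $D_0,D_1$, each of which is mapped bijectively onto $D$. Fix a Borel bijection $j:[0,\infty)\times\{0,1\}\to[0,\infty)$. For $p$ starting in $D_i$, let $Tp$ be the path $t_*p$ with its initial rest $r$ replaced by $j(r,i)$. By unique lifting of paths, $T$ is a bijection. Since $t$ is proper, $(T,1)$ is a transformation.

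Lemma~\ref{lem:push} applies with $w=1$, so $(T^{-1},1)$ is monotonicity preserving. But $e(Tp)=e(p)^2$, so the endpoint of $T^{-1}g$ is not a function of the endpoint of $g$. Hence for $d=2$ the assumption on the inverse cannot be dropped.
\end{example}

\section{Towards a Weight-Free Classification for SEP}\label{sec:open}

In Theorem~\ref{thm:SEP} the weight is part of the data, as it is in \cite{HS}. In Theorem~\ref{thm:MOT} it is recovered from the monotone sets alone. We do not know whether this is also possible for SEP. The argument of Section~\ref{sec:MOT} rests on finite configurations, whereas the competitors \eqref{eq:stopgo} have a diffuse part. We also make no claim about the full monotonicity principle conjectured in \cite{HS}, which is not needed for the results above.

\appendix

\section{Proof of Lemma \ref{lem:line}}

The six points used below form a quadrilateral set, a configuration familiar from von Staudt's constructions in projective geometry.

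\begin{proof}
Fix $p<q$ in $Y$ and put $y(a):=(p+aq)/(1+a)$ for $a>0$. Define an increasing homeomorphism $\varphi$ of $(0,\infty)$ by
\[t(y(a))=\frac{t(p)+\varphi(a)t(q)}{1+\varphi(a)} .\]
Take distinct $a_1,\dots,a_4>0$. The measures $\epsilon_i:=(1+a_i)\delta_{y(a_i)}-\delta_p-a_i\delta_q$ are linearly independent and annihilate affine functions. For the four triples
\[\{p,y(a_1),y(a_2)\},\quad\{y(a_2),y(a_3),q\},\quad\{p,y(a_3),y(a_4)\},\quad\{y(a_4),y(a_1),q\},\]
the measures $\rho_\Delta$ are therefore non-zero multiples of
\[\frac{\epsilon_1}{a_1}-\frac{\epsilon_2}{a_2},\qquad\epsilon_2-\epsilon_3,\qquad\frac{\epsilon_3}{a_3}-\frac{\epsilon_4}{a_4},\qquad\epsilon_4-\epsilon_1 .\]
The determinant of the coefficients is $1/(a_1a_3)-1/(a_2a_4)$. So these measures are dependent if and only if $a_1a_3=a_2a_4$. The same computation applies to the image triples, with $\varphi(a_i)$ in place of $a_i$. By hypothesis,
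\[a_1a_3=a_2a_4\quad\Longrightarrow\quad\varphi(a_1)\varphi(a_3)=\varphi(a_2)\varphi(a_4).\]
By continuity this holds also if the $a_i$ are not distinct. Thus $\varphi(ab)\varphi(1)=\varphi(a)\varphi(b)$, and $\varphi(a)=\varphi(1)a^m$ for some $m>0$, which may depend on $p$ and $q$.

In particular $t$ is differentiable with non-zero derivative on $(p,q)$. Since $p$ and $q$ are arbitrary, this is true on the whole interior of $Y$. The formula also shows that $|t(y)-t(p)|$ is of order $(y-p)^m$ as $y\downarrow p$. So $m=1$ whenever $p$ is an interior point, and then $t$ is fractional linear on $[p,q]$. Two fractional linear maps that agree on an interval coincide. Hence one formula $t=A/\ell$ holds on the interior of $Y$. As $t$ is continuous and not constant, $\ell$ has no zero in $Y$, and the formula holds on all of $Y$. Changing the signs of $A$ and $\ell$ if necessary gives $\ell>0$.
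\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} S.~Artstein-Avidan, D.~Florentin and V.~Milman. Order isomorphisms on convex functions in windows. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, Springer, 2012. arXiv:1510.03632.

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G. Cox and M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208:327--400, 2017.

\bibitem{BG} M.~Beiglb\"ock and C.~Griessler. A land of monotone plenty. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19, 2019.

\bibitem{BJ} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44:42--106, 2016.

\bibitem{BNS} M.~Beiglb\"ock, M.~Nutz and F.~Stebegg. Fine properties of the optimal Skorokhod embedding problem. \emph{J. Eur. Math. Soc.} 24, 2022. arXiv:1903.03887.

\bibitem{BPR} M.~Beiglb\"ock, G.~Pammer and L.~Riess. Change of numeraire for weak martingale transport. arXiv:2406.07523.

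\bibitem{BCD} A.~Bernard, E.~A. Campbell and A.~M. Davie. Brownian motion and generalized analytic and inner functions. \emph{Ann. Inst. Fourier} 29(1):207--228, 1979.

\bibitem{CLM} L.~Campi, I.~Laachir and C.~Martini. Change of numeraire in the two-marginals martingale transport problem. \emph{Finance Stoch.} 21, 2017. arXiv:1406.6951.

\bibitem{CO} L.~Csink and B.~{\O}ksendal. Stochastic harmonic morphisms: functions mapping the paths of one diffusion into the paths of another. \emph{Ann. Inst. Fourier} 33(2):219--240, 1983.

\bibitem{DFG} I.~L. Degano, S.~E. Ferrando and A.~L. Gonz\'alez. No-arbitrage symmetries. arXiv:2008.06184.

\bibitem{DM} H.~De~March. Quasi-sure duality for multi-dimensional martingale optimal transport. arXiv:1805.01757.

\bibitem{HS} M.~Huesmann and F.~Stebegg. Monotonicity preserving transformations of MOT and SEP. \emph{Stochastic Process. Appl.} 128, 2018. arXiv:1609.04084.

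\bibitem{NST} M.~Nutz, F.~Stebegg and X.~Tan. Multiperiod martingale transport. \emph{Stochastic Process. Appl.} 130, 2020. arXiv:1703.10588.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Sh} B.~Shiffman. Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball. \emph{Enseign. Math.} 41:201--215, 1995.

\bibitem{Yo} M.~Yor. \`A propos de l'inverse du mouvement brownien dans $\R^n$ ($n\ge3$). \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 21, 1985.

\bibitem{Za} D.~Zaev. On the Monge--Kantorovich problem with additional linear constraints. \emph{Math. Notes} 98, 2015.

\end{thebibliography}

\end{document}
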